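\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\da}{\mathfrak{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Soliton resolution with decaying damping]{Soliton resolution for the cubic NLS equation with decaying damping}
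\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the focusing cubic Schr\"odinger equation on the line with the linear damping $a(1+t)^{-\theta}$. Its $H^1$ solutions are known to scatter when $\theta<1$, and when $\theta=1$ and $a>1/4$. We describe all $L^2$ solutions when $\theta=1$ and $a<1/4$, and when $\theta>1$. In these ranges the equation is not integrable, and solitons survive. We prove that each soliton has a limiting frequency and a limiting renormalised mass. Outside a set of times of density zero, the rescaled solution is a sum of decoupled multi-solitons and of a remainder which tends to zero in $L^4$. No smallness, decay or spectral assumption is made on the data, and the result holds for a general class of dampings. A main step is a proof of the adiabatic law of soliton perturbation theory, uniformly on bounded subsets of $L^2$.
\end{abstract}

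\maketitle

\section{Introduction and main results}\label{S1}

We study the long-time dynamics, for arbitrary data of finite mass, of the damped cubic equation
\begin{equation}\label{Main}
i\partial_tu+\partial_x^2u+i\da(t)u=-2|u|^2u,\quad (t,x)\in(0,\infty)\times\R,\qquad u(0)=u_0\in L^2(\R),
\end{equation}
where $\da\in C^1([0,\infty);[0,\infty))$. This is the basic model for pulses in a lossy optical fibre. The guiding example is
\begin{equation}\label{poly}
\da(t)=a(1+t)^{-\theta},\qquad a>0,\quad\theta\ge0 .
\end{equation}

Hamouda and Majdoub \cite{HM} studied the damping \eqref{poly} in all dimensions and for all energy-subcritical powers. For \eqref{Main}, which differs from their normalisation by a factor $\sqrt2$ in $u$, they proved that all $H^1$ solutions scatter if $\theta<1$, or if $\theta=1$ and $a>\frac14$. For $\theta=1$ and $a<\frac14$, they built approximate solitary waves of width $(1+t)^{2a}$. They conjectured that exact solutions of this type exist, and they tested the conjecture numerically on \eqref{Main}. The behaviour of a general solution in this range, and for $\theta>1$, was left open. We show that, outside a negligible set of times, every solution resolves into such waves and their nonlinear superpositions.

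\subsection{Background}
For $\da\equiv0$, we recover the integrable equation of Zakharov and Shabat \cite{ZS},
\begin{equation}\label{NLS}
\partial_tU=X(U),\qquad X(q)=i\big(\partial_x^2q+2|q|^2q\big).
\end{equation}
The soliton resolution conjecture (see \cite{Tao}) predicts that solutions of a focusing dispersive equation split into solitons and radiation. For \eqref{NLS}, it was proved in \cite{BJM} for generic data in a weighted space, by inverse scattering. All multi-solitons of \eqref{NLS} are orbitally stable \cite{KT2}. The inverse scattering analysis was extended to small perturbations of the defocusing equation, which has no solitons, by Deift and Zhou \cite{DZ}; see also \cite{CLT}. For non-integrable equations, resolution has been obtained mainly for critical wave-type models, in some cases only along a sequence of times \cite{DJKM}.

Equation \eqref{Main} passes the Painlev\'e test for integrability only when $\exp(2\int_0^t\da)$ is an affine function of $t$ \cite{Jo,OG}. For \eqref{poly}, this means $\theta=1$ and $a=\frac12$. The formal perturbation theory of \cite{KM,KN} predicts that the amplitude of a damped soliton decays like $\exp(-2\int_0^t\da)$. Rigorous modulation theory, as in \cite{FGJS,HZ}, follows solutions close to one soliton over long finite times. The results of \cite{Inui,BT,HM} on damped equations give conditions for scattering or for its failure, but they do not identify the asymptotic profile of a solution which fails to scatter.

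\subsection{Notation, setting and basic definitions}
We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, $\cS$ for the Schwartz space and $\C_+$ for the upper half-plane. The mass of $q$ is $\|q\|_2^2$. For a solution $u$ of \eqref{Main}, we set
\begin{equation}\label{W}
A(t)=\int_0^t\da(s)\dd s,\qquad \ell(t)=\e^{2A(t)},\qquad W(t,y)=\ell(t)\,u(t,\ell(t)y).
\end{equation}
The mass of $W(t)$ is constant and equal to $M=\|u_0\|_2^2$.

The Zakharov--Shabat operator of $q\in L^2$ is
\[
L_q=i\begin{pmatrix}\partial_x&-q\\-\bar q&-\partial_x\end{pmatrix}.
\]
By the \emph{eigenvalues of $q$} we mean the eigenvalues of $L_q$ in $\C_+$, repeated according to their algebraic multiplicity. We denote their imaginary parts by $\eta_1(q)\ge\eta_2(q)\ge\cdots$, and we complete this sequence by zeros if it is finite. One has $4\sum_j\eta_j(q)\le\|q\|_2^2$; see Lemma \ref{lem:F}. The soliton $2\eta\,\e^{-2i\xi x}\sech(2\eta x)$ has the single eigenvalue $\xi+i\eta$ and the mass $4\eta$. By scaling, the eigenvalues of $W(t)$ are those of $u(t)$ multiplied by $\ell(t)$.

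\begin{definition}
A \emph{multi-soliton} is a function $S\in L^2\setminus\{0\}$ with finitely many eigenvalues such that $\|S\|_2^2=4\sum_j\eta_j(S)$.
\end{definition}

These are the classical reflectionless profiles, including breathers and multiple-pole solitons. They belong to $\cS$, every finite list of eigenvalues occurs, and those with $n$ eigenvalues form a manifold of dimension $4n$ \cite{KT2}.

\begin{definition}
For $q\in L^2$ and $z_1,\dots,z_n\in\C_+$, let
\[
\bd(q;z_1,\dots,z_n)=\inf\Big\{\Big\|q-\sum_\nu S_\nu\Big\|_4+\sum_{j=1}^n|\zeta_j-z_j|+\sum_{\nu\ne\nu'}\big\|S_\nu\overline{S_{\nu'}}\big\|_{H^{-1}}\Big\}.
\]
The infimum is over all finite families of multi-solitons $S_\nu$ having $n$ eigenvalues altogether, and over all enumerations $\zeta_1,\dots,\zeta_n$ of these eigenvalues. For $n=0$, this means $\bd(q)=\|q\|_4$.
\end{definition}

The last sum is small when the $S_\nu$ are far apart in space or in frequency.

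\begin{definition}
The damping satisfies condition $(\mathrm A)$ if $\ell\ell'\to0$ as $t\to\infty$ and $\int_0^\infty\ell|\ell''|\dd t<\infty$.
\end{definition}

Under $(\mathrm A)$, we have $\ell(t)^2=o(t)$. The damping \eqref{poly} satisfies $(\mathrm A)$ if $\theta>1$, since $\ell$ is then bounded and $\ell''=(2\da'+4\da^2)\ell$. It also does if $\theta=1$ and $a<\frac14$, since $\ell=(1+t)^{2a}$.

\subsection{Main results}

\subsubsection*{The adiabatic law}
The first theorem holds for every damping. For $0\le s\le t$, let
\[
\varrho(s,t)=\ell(s)\ell'(s)+\ell(t)\ell'(t)+\int_s^t\ell|\ell''| .
\]

\begin{theorem}[Adiabatic law]\label{thm:adiab}
There is a universal constant $C$ such that every solution of \eqref{Main} with $M>0$ satisfies
\[
\sup_{j\ge1}\big|\ell(t)\eta_j(u(t))-\ell(s)\eta_j(u(s))\big|\le CM\Big(\log\Big(2+\frac{M^2}{\varrho(s,t)}\Big)\Big)^{-1/12},\qquad 0\le s\le t .
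\]
\end{theorem}

\begin{remark}
For a constant damping $a$, we have $\varrho(0,t)\le5a\e^{4at}$. Hence $\e^{2at}\eta_j(u(t))=\eta_j(u_0)+o(1)$ as $a\to0$, uniformly for $u_0$ bounded in $L^2$ and $t\le\frac{1-\eps}{4a}\log\frac1a$. This is the law of \cite{KM,KN}, for any number of solitons and any amount of radiation.
\end{remark}

\subsubsection*{Soliton resolution}
The following theorem is our main result.

\begin{theorem}[Soliton resolution]\label{thm:res}
Assume $(\mathrm A)$, and let $u$ be the solution of \eqref{Main} with datum $u_0\in L^2(\R)$. Then the limits $\lambda_j=\lim_{t\to\infty}\ell(t)\eta_j(u(t))$ exist, and $4\sum_j\lambda_j\le M$. Let $J\in\{0,1,\dots,\infty\}$ be the number of non-zero $\lambda_j$.
\begin{enumerate}[(i)]
\item The corresponding eigenvalues of $u(t)$ can be arranged into continuous branches $z_j(t)$, $j\le J$, each defined for large $t$, such that, for some $\xi_j\in\R$,
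\[
\ell(t)\im z_j(t)\to\lambda_j,\qquad \re z_j(t)\to\xi_j\qquad\text{as }t\to\infty .
\]
\item There exist a set $\cT\subset[0,\infty)$ with $|\cT\cap[0,T]|/T\to1$ as $T\to\infty$, and a nondecreasing integer-valued function $n(t)\to J$, such that
\[
\lim_{t\to\infty,\ t\in\cT}\bd\big(W(t);\ell(t)z_1(t),\dots,\ell(t)z_{n(t)}(t)\big)=0 .
\]
\end{enumerate}
In particular, for $t\in\cT$,
\[
u(t,x)=\frac1{\ell(t)}\sum_\nu S_\nu\Big(t,\frac x{\ell(t)}\Big)+\frac1{\ell(t)}\,r\Big(t,\frac x{\ell(t)}\Big),\qquad\|r(t)\|_4\to0,
\]
where the $S_\nu(t)$ are asymptotically decoupled multi-solitons with eigenvalues $\ell(t)z_j(t)+o(1)$.
\end{theorem}

\subsubsection*{The polynomial damping}
As in \cite{HM}, we say that $u$ scatters in $L^2$ if $\e^{A(t)}\e^{-it\partial_x^2}u(t)$ converges in $L^2$.

\begin{corollary}\label{cor}
Let $\da$ be given by \eqref{poly}, with $\theta>1$, or with $\theta=1$ and $a<\frac14$. Then every $L^2$ solution satisfies the conclusions of Theorem \ref{thm:res}. Moreover:
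\begin{enumerate}[(i)]
\item The sequence $(\lambda_j)$ depends continuously on $u_0\in L^2$, for the supremum norm. If $\theta=1$ and $M>0$, then
\[
\sup_j|\lambda_j-\eta_j(u_0)|\le CM\Big(\log\Big(2+\frac{(1-4a)M^2}{4a}\Big)\Big)^{-1/12}.
\]
\item Given $\lambda_1^*\ge\dots\ge\lambda_n^*>0$ and $\eps>0$, the data for which $\max_{j\le n}|\lambda_j-\lambda_j^*|<\eps$ form a non-empty open subset of $L^2$.
\item If $J\ge1$, then $u$ does not scatter in $L^2$.
\end{enumerate}
\end{corollary}

\begin{remark}
(i) Part (i) of Theorem \ref{thm:res} holds for all times, while part (ii) excludes a set of density zero. Some exceptional set is needed for $L^2$ data. Indeed, the flow maps are homeomorphisms of $L^2$ and $L^2\cap L^4$ is meagre in $L^2$, so that generic solutions lie outside $L^4$ at all integer times. We do not know whether the exceptional set can be removed for smooth localised data.

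(ii) We do not claim that the remainder is asymptotically free in $L^2$. Already for \eqref{NLS}, there are finite-mass solutions without coherent structures whose decay is anomalously slow \cite{BM}.

(iii) The borderline case $\theta=1$, $a=\frac14$ is not treated here. Our method is specific to the cubic equation on the line.
\end{remark}

\subsection{Main ideas and comparison with the literature}
The proof has three steps, none of which uses inverse scattering.

We start from the reduction of \cite[Proposition 7.1]{HM}, which replaces the damping by a harmonic potential. Such a potential perturbs $L_q$, up to conjugation, by a multiple of the position operator $x$; compare with \cite{CL}. Although $x$ is unbounded, it is symmetric. The imaginary parts of an isolated group of eigenvalues therefore only feel the commutator of $x$ with the spectral projection, and this commutator is bounded. A discrete maximum principle then deals with collisions of eigenvalues, and Theorem \ref{thm:adiab} follows.

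Next, we show that solutions of \eqref{NLS} whose eigenvalues are close to the real axis are small on average, uniformly on bounded subsets of $L^2$. The tool is a version of the pseudo-conformal law \cite{GV} which makes sense in $L^2$. In this version, the transmission coefficient at a large imaginary argument replaces the energy, an idea taken from \cite{KT1,KVZ}.

Finally, we remove the remaining eigenvalues by Darboux transforms, as in \cite{MP,KT2}, and we identify the removed part by concentration-compactness, in the spirit of \cite{KV}. The last two steps are applied on windows of length $L\ell(t)^2$, with $L$ large and fixed, on which the damping is negligible. The first step links the windows together. Table \ref{tab} shows the resulting picture.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.25}\small
\begin{tabular}{|l|l|l|}
\hline
Damping \eqref{poly} & Long-time behaviour & Reference\\ \hline
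$\theta<1$, or $\theta=1$ and $a>\frac14$ & all $H^1$ solutions scatter & \cite{HM}\\ \hline
$\theta=1$ and $a<\frac14$ & resolution into solitons of width $\sim(1+t)^{2a}$ & Theorem \ref{thm:res}\\ \hline
$\theta>1$ & resolution into solitons of bounded width & Theorem \ref{thm:res}\\ \hline
\end{tabular}
\caption{The cubic equation on the line with polynomial damping.}\label{tab}
\end{table}

\subsection{Organisation of the paper}
Section \ref{S2} contains the spectral tools. The three steps above occupy Sections \ref{S3}, \ref{S4} and \ref{S5}. They are combined in Section \ref{S6}.

\section{Preliminaries}\label{S2}

\subsection{Local theory}
We recall some standard facts \cite{Tsu,Caz}. Equation \eqref{Main} is globally well posed in $C_tL^2\cap L^4_{\rm loc}L^\infty$, and $u_0\mapsto u(t)$ is a homeomorphism of $L^2$. Schwartz data give solutions in $C^1([0,\infty);\cS)$. A solution $U$ of \eqref{NLS} with mass at most $M$ satisfies $\|U\|_{L^4((t,t+1)\times\R)}\le C(M)$ for all $t$. If $u$ solves \eqref{Main} with the same datum and $\da\le1$ on $[0,L]$, then
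\begin{equation}\label{stab}
\|u-U\|_{L^4((0,L)\times\R)}\le C(M,L)\sup_{[0,L]}\da .
\end{equation}
The flow of \eqref{NLS} is also weakly continuous \cite[Theorem 1.2]{GM}: if $U_m(0)\rightharpoonup U(0)$ in $L^2$, then $U_m(t)\rightharpoonup U(t)$ for every $t$.

\subsection{The Jost function}
We refer to \cite{FT,KT1,KT2} for the facts in this paragraph. For $q\in L^2$ and $k\in\C_+$, the equation $L_q\psi=k\psi$ reads
\[
\psi_1'=-ik\psi_1+q\psi_2,\qquad\psi_2'=-\bar q\psi_1+ik\psi_2 .
\]
It has unique solutions $\psi^\pm=\e^{\pm ikx}\Psi^\pm$ with $\Psi^-(-\infty)=(1,0)$ and $\Psi^+(+\infty)=(0,1)$. They depend continuously on $(k,q)$, locally uniformly in $x$. The Jost function
\[
F(k;q)=\det(\Psi^-,\Psi^+)=\Psi_1^-(+\infty)
\]
is the reciprocal of the transmission coefficient. It is holomorphic in $\C_+$, and its zeros are the eigenvalues of $q$, with multiplicities. It is conserved by \eqref{NLS}, it is invariant under translations and phase rotations of $q$, and
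\begin{equation}\label{sym}
F(k;\e^{icx}q)=F(k+c/2;q),\qquad F(\lambda k;\lambda q(\lambda\cdot))=F(k;q)\qquad(c\in\R,\ \lambda>0).
\end{equation}

The next lemma is a form of the expansion of $\log F$ used in \cite{KT1,KVZ}, with the error term that we shall need.

\begin{lemma}\label{lem:exp}
There is a universal constant $C_1\ge1$ with the following property. Let $q\in L^2$ have mass $M>0$, let $\mu\ge C_1M$, and set
\begin{gather*}
f=\mu(\mu+\partial_x)^{-1}\bar q,\qquad H=\|\bar q-f\|_2^2,\qquad N=\mu^{-2}\|f\|_4^4,\\
\Delta=M+\mu\log|F(\tfrac{i\mu}2;q)|,\qquad
\Delta^\sharp=\tfrac\mu2\,\partial_s\log|F(\tfrac{i\mu}2;sq)|\Big|_{s=1}-\mu\log|F(\tfrac{i\mu}2;q)| .
\end{gather*}
Then
\begin{equation}\label{exp}
|\Delta-H+N|+|\Delta^\sharp+N|\le C_1(M/\mu)^{1/2}(H+N).
\end{equation}
In particular, $\Delta\to0$ as $\mu\to\infty$ for fixed $q$.
\end{lemma}

\begin{proof}
Let $G=(\mu+\partial_x)^{-1}$, the convolution with $\e^{-\mu x}\mathbf 1_{x>0}$, and let $\omega_0=-f/\mu$. For $\varsigma\in\C$ with $|\varsigma|\le2$, consider the Riccati equation
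\[
\omega=\omega_0-\varsigma\,G(q\omega^2).
\]
Young's inequality gives $\|\omega_0\|_4\le\mu^{-3/4}M^{1/2}$ and $\|G(q\omega_1\omega_2)\|_4\le\mu^{-1/4}M^{1/2}\|\omega_1\|_4\|\omega_2\|_4$. If $M/\mu$ is small, the contraction principle yields a solution $\omega\in L^2\cap L^\infty$, holomorphic in $\varsigma$, with
\[
\|\omega\|_4\le2\|\omega_0\|_4,\qquad\|\omega-\omega_0\|_\infty\le2\|q\omega^2\|_1\le8M^{1/2}\|\omega_0\|_4^2 .
\]
Set $\Lambda(\varsigma)=\int q\omega$. If $\varsigma=s^2$ with $s$ real, the solution $\Psi^-$ for the potential $sq$ at $k=i\mu/2$ is $(1,s\omega)\exp(s^2\int_{-\infty}^xq\omega)$. Hence $F(i\mu/2;sq)=\exp(s^2\Lambda(s^2))$, so that
\[
\Delta=M+\mu\re\Lambda(1),\qquad\Delta^\sharp=\mu\re\Lambda'(1).
\]

With $\tilde f=\mu(\mu-\partial_x)^{-1}q$, we have $\mu\Lambda(\varsigma)=-\int qf-\varsigma\int\tilde fq\omega^2$. By Plancherel's theorem, $\re\int qf=M-H$ and $\|q-\tilde f\|_2^2=\|q-\bar f\|_2^2=H$. Moreover, $f$ and $\tilde f$ are bounded by $(\mu M)^{1/2}$. It follows that
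\[
\Big|\int\tilde fq\omega_0^2-N\Big|=\mu^{-2}\Big|\int\big((q-\bar f)\tilde f+(\tilde f-\bar f)\bar f\big)f^2\Big|\le3\Big(\frac M\mu HN\Big)^{1/2},
\]
and that $\|\tilde f\|_4^4\le C(\|f\|_4^4+\mu MH)$. Therefore
\[
\Big|\int\tilde fq(\omega^2-\omega_0^2)\Big|\le CM\mu^{-3}\|\tilde f\|_4\|f\|_4^3\le C\frac M\mu(H+N).
\]
Thus $\mu\Lambda(\varsigma)=-\int qf-\varsigma N+O\big((M/\mu)^{1/2}(H+N)\big)$ for $|\varsigma|\le2$, and Cauchy's estimate gives \eqref{exp}. Finally, $N\le M^2/\mu$, and $H\to0$ by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:F}
Let $q,q'\in L^2$, $M=\|q\|_2^2$, $k\in\C_+$ and $y=\im k$.
\begin{enumerate}[(i)]
\item $|F(k;q)-F(k;q')|\le y^{-1/2}\|q-q'\|_2$. If $F(k;q)\ne0$, the kernel of $(L_q-k)^{-1}$ is bounded by $\e^{-y|x-x'|}/|F(k;q)|$.
\item $4\sum_j\eta_j(q)\le M$. If $k$ lies at distance at least $\delta$ from $\R$ and from the eigenvalues of $q$, then
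\begin{equation}\label{low}
|F(k;q)|\ge\exp\Big(-\frac{My}{2\delta^2}\Big).
\end{equation}
\item Each $\eta_j$ is continuous on $L^2$.
\item If $q_m\rightharpoonup q$ in $L^2$ and $\eta_1(q_m)\to0$, then $q$ has no eigenvalue.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The equation gives $(|\Psi^-|^2)'=-4y|\Psi_2^-|^2$ and $(|\Psi^+|^2)'=4y|\Psi_1^+|^2$. Hence $|\Psi^\pm|\le1$, $|F|\le1$, and the $L^2$ norms of $\Psi_2^-$ and $\Psi_1^+$ are at most $\frac12y^{-1/2}$. The resolvent kernel is built from $\psi^+(\max(x,x'))$ and $\psi^-(\min(x,x'))$, divided by their Wronskian $F$, which gives the second claim. For the first one, we differentiate the Wronskian of $\Psi^-$, taken for $q$, and $\Psi^+$, taken for $q'$. We get
\[
F(k;q)-F(k;q')=\int(q-q')\Psi_2^-\Psi_2^++\overline{(q-q')}\,\Psi_1^-\Psi_1^+ ,
\]
and we apply the Cauchy--Schwarz inequality.

(ii) Since $|F|\le1$, the canonical factorisation \cite[Chapter II]{Gar} gives a measure $\nu\ge0$ and a constant $c\ge0$ such that
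\[
-\log|F(k;q)|=\frac12\sum_j\log\Big(1+\frac{4y\im z_j}{|k-z_j|^2}\Big)+\int_\R\frac{y\dd\nu(\xi)}{|k-\xi|^2}+cy,
\]
where the $z_j$ are the eigenvalues. By Lemma \ref{lem:exp}, $-y\log|F(iy;q)|\to M/2$ as $y\to\infty$. Hence $c=0$ and, by Fatou's lemma, $2\sum_j\im z_j+\nu(\R)\le M/2$. Both claims follow, since $\log(1+x)\le x$.

(iii) Fix $\eps>0$. On the strip $\eps\le y\le M+1$, the function $|F(\cdot;q)|$ is bounded from below outside small discs around finitely many eigenvalues, by \eqref{low}. We conclude by (i) and Rouch\'e's theorem.

(iv) Suppose that $F(z;q)=0$. The functions $\Psi^\pm$ associated with $(z,q_m)$ are bounded by $1$ and equicontinuous. Along a subsequence, they converge locally uniformly to bounded solutions of the limiting equations. These limits are multiples of the functions $\Psi^\pm$ associated with $(z,q)$, because the relevant Wronskians are constant and vanish at $\pm\infty$. Hence $F(z;q_m)\to0$, which contradicts \eqref{low}.
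\end{proof}

\subsection{Darboux transforms}
Let $q\in L^2$ and $z=\xi+i\eta\in\C_+$. Let $\psi\ne0$ be any solution of $L_q\psi=z\psi$, not necessarily in $L^2$. Set
\[
b=4\eta\frac{\psi_1\overline{\psi_2}}{|\psi|^2},\qquad\sigma=2\eta\frac{|\psi_1|^2-|\psi_2|^2}{|\psi|^2}=(\log|\psi|^2)' .
\]
A direct computation gives
\begin{equation}\label{Back}
b'=-2i\xi b-\sigma(2q+b),\qquad\sigma'=|b|^2+2\re(q\bar b),\qquad|b|^2+\sigma^2=4\eta^2 .
\end{equation}
For any solution $(b,\sigma)$ of \eqref{Back}, we call $\tilde q=q+b$ a \emph{Darboux transform} of $q$ with parameter $z$. Note that $\|\tilde q-q\|_\infty\le2\eta$. The following facts are classical; see \cite{KT2}.

\begin{lemma}\label{lem:Dar}
We have $\tilde q\in L^2$ and $b(\pm\infty)=0$. The index $\iota=(\sigma(+\infty)-\sigma(-\infty))/(4\eta)$ belongs to $\{-1,0,1\}$, and
\begin{equation}\label{index}
\|\tilde q\|_2^2=\|q\|_2^2+4\eta\iota,\qquad F(k;\tilde q)=\Big(\frac{k-z}{k-\bar z}\Big)^{\iota}F(k;q).
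\end{equation}
If $\psi$ is an eigenfunction, then $\iota=-1$, and we say that $\tilde q$ is obtained by \emph{removing} $z$. Removing a fixed eigenvalue at each time from an $L^2$ solution of \eqref{NLS} gives a solution of \eqref{NLS}.
\end{lemma}

\begin{proof}
Since $\sigma'=|\tilde q|^2-|q|^2$ and $\sigma$ is bounded, we have $\tilde q,b\in L^2$ and $\sigma'\in L^1$. The last relation in \eqref{Back} then forces $|\sigma(\pm\infty)|=2\eta$ and $b(\pm\infty)=0$. The mass identity follows. By \eqref{Back}, the matrix
\[
k-\xi-\frac i2\begin{pmatrix}\sigma&b\\\bar b&-\sigma\end{pmatrix}
\]
maps solutions of $L_q\psi=k\psi$ to solutions of $L_{\tilde q}\psi=k\psi$. Applying it to $\psi^-$ and letting $x\to\pm\infty$, we obtain the formula for $F$. If $\psi\in L^2$, the relation $\sigma=(\log|\psi|^2)'$ forces $\sigma(\mp\infty)=\pm2\eta$.

For Schwartz solutions, the last assertion is the classical Darboux theorem. In general, we approximate $U(0)$ by Schwartz data with eigenvalues $z_m\to z$. The eigenfunctions are the solutions $\psi^-$, so that they converge locally uniformly at each time. Hence $\widetilde U_m(t)\to\widetilde U(t)$ weakly, and strongly by \eqref{index}. We conclude by well-posedness.
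\end{proof}

By \eqref{index}, Darboux transforms preserve the quantity $\|q\|_2^2-4\sum_j\eta_j(q)$.

\section{Proof of the adiabatic law}\label{S3}

We consider piecewise $C^1$ paths $s\mapsto q_s\in\cS$, $s_0\le s\le s_1$, such that
\begin{equation}\label{path}
\partial_sq_s=\alpha(s)X(q_s)+i\beta(s)x^2q_s ,
\end{equation}
with $\alpha$ and $\beta$ real and piecewise continuous. The mass is constant along such a path. We set $\Sigma_0=0$ and $\Sigma_n(s)=\sum_{j\le n}\eta_j(q_s)$.

\begin{lemma}\label{lem:gap}
Assume that the mass equals $1$. If $\gamma=\eta_n(q_s)-\eta_{n+1}(q_s)>0$, then $\Sigma_n$ is piecewise $C^1$ near $s$, and $|\Sigma_n'(s)|\le|\beta(s)|\,\e^{2/\gamma^2}$.
\end{lemma}

\begin{proof}
Write $q=q_s$ and $L=L_q$. Let $z_1,\dots,z_n$ be the $n$ highest eigenvalues, and let $P$ be the associated Riesz projection. The sum $\sum_{j\le n}z_j$ is differentiable, with derivative $\Tr(P\,\partial_sL)$ \cite{Kato}. The term $\alpha X(q)$ does not contribute, since \eqref{NLS} is isospectral. With $\sigma_3=\operatorname{diag}(1,-1)$, we have
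\[
L_{\e^{icx^2}q}=\e^{icx^2\sigma_3/2}\,(L-cx)\,\e^{-icx^2\sigma_3/2}.
\]
Hence the second term of \eqref{path} contributes $\beta\big(\frac i2[x^2\sigma_3,L]-x\big)$ to $\partial_sL$. The projection $P$ commutes with $L$ and has a Schwartz kernel, so that $\Tr(P[x^2\sigma_3,L])=0$. Therefore
\[
\Sigma_n'(s)=-\beta(s)\im\Tr(Px).
\]
Let $e_1,\dots,e_n$ be an orthonormal basis of the range of $P$. Then $Pxe_j=xe_j-[x,P]e_j$, and $(xe_j,e_j)$ is real. It follows that
\[
|\im\Tr(Px)|\le n\,\big\|[x,P]\big\|_{L^2\to L^2}.
\]

We compute $P$ by integrating the resolvent over the boundary $\Gamma$ of the union of the discs of radius $\gamma/2$ centred at $z_1,\dots,z_n$. Since $n\gamma\le\frac14$, the length of $\Gamma$ is at most $\pi/4$. Points of $\Gamma$ lie at distance at least $\gamma/2$ from $\R$ and from all eigenvalues, and their imaginary part is at most $\frac12$. By Lemma \ref{lem:F},
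\[
|P(x,x')|\le\tfrac18\,\e^{1/\gamma^2}\e^{-\gamma|x-x'|/2}.
\]
Schur's test gives $\|[x,P]\|\le\gamma^{-2}\e^{1/\gamma^2}$. We conclude because $n\gamma^{-2}\le\frac14\gamma^{-3}\le\e^{1/\gamma^2}$.
\end{proof}

We now remove the gap assumption.

\begin{proposition}\label{prop:path}
Along a path \eqref{path} of mass $M>0$, with $B=\int_{s_0}^{s_1}|\beta|$, we have
\[
\sup_j|\eta_j(q_{s_1})-\eta_j(q_{s_0})|\le CM\big(\log(2+M^2/B)\big)^{-1/12}.
\]
\end{proposition}

\begin{proof}
By \eqref{sym}, we may assume that $M=1$. Since $\eta_j\le1/(4j)$, we may also assume that $B\le1$. For $\kappa>0$, let
\[
\Phi(s)=\max_{n\ge0}\big\{\Sigma_n(s)-\Sigma_n(s_0)-\kappa\sqrt n\big\}.
\]
The term $n=0$ vanishes and $\Sigma_n\le\frac14$, so that every maximiser satisfies $n\le(4\kappa)^{-2}$. In particular, $\Phi$ is continuous, and $\Phi(s_0)=0$.

At a maximiser $n\ge1$, the second difference in $n$ of the expression in braces is nonpositive. This reads
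\[
(\eta_n-\eta_{n+1})(q_s)\ge(\eta_n-\eta_{n+1})(q_{s_0})+\kappa\big(2\sqrt n-\sqrt{n+1}-\sqrt{n-1}\big)\ge\frac\kappa4n^{-3/2}\ge16\kappa^4 .
\]
Thus Lemma \ref{lem:gap} applies at every such maximiser. For $s'$ close to $s$, the maximisers at $s'$ are among those at $s$. Hence the upper right Dini derivative of $\Phi$ is at most $|\beta(s)|\exp(\kappa^{-8})$, and $\Phi(s_1)\le B\exp(\kappa^{-8})$. The same argument applies to the reversed path, so that
\[
|\Sigma_n(s_1)-\Sigma_n(s_0)|\le\kappa\sqrt n+B\exp(\kappa^{-8}),\qquad n\ge0 .
\]
Consequently,
\[
|\eta_j(q_{s_1})-\eta_j(q_{s_0})|\le\min\Big\{\frac1{4j},\,2\kappa\sqrt j\Big\}+2B\exp(\kappa^{-8})\le\kappa^{2/3}+2B\exp(\kappa^{-8}).
\]
We choose $\kappa^{-8}=\frac12\log(2+1/B)$ if $B>0$, and we let $\kappa\to0$ if $B=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adiab}]
By Lemma \ref{lem:F}(iii), we may assume that $u_0\in\cS$. The function $W$ of \eqref{W} solves $\partial_tW=\ell^{-2}X(W)+\frac{\ell'}\ell(y\partial_y+\frac12)W$. Following \cite[Proposition 7.1]{HM}, we set $Z=\e^{-i\ell\ell'y^2/4}W$, and we find
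\[
\partial_tZ=\ell^{-2}X(Z)-\tfrac i4\ell\ell''y^2Z .
\]
We join $W(s)$ to $Z(s)$ by a path $c\mapsto\e^{-icy^2}W(s)$, then $Z(s)$ to $Z(t)$ by the evolution, and finally $Z(t)$ to $W(t)$ by a path $c\mapsto\e^{icy^2}Z(t)$. The resulting path has the form \eqref{path}, with $B=\varrho(s,t)/4$. Proposition \ref{prop:path} gives the result.
\end{proof}

\section{Dispersion in the absence of eigenvalues}\label{S4}

This section concerns the undamped equation \eqref{NLS}. For $x_0,c\in\R$, let $g_{x_0,c}f(x)=\e^{-icx}f(x+x_0)$. Fix a positive Gaussian $\varphi$ with $\|\varphi\|_2=1$, and set
\[
\|f\|_*=\sup_{x_0,c}|(g_{x_0,c}f,\varphi)|\le\|f\|_2 .
\]
If $f_m$ is bounded in $L^2$ and $\|f_m\|_*\to0$, then $g_mf_m\rightharpoonup0$ for every sequence $g_m$ of such operators, because the translates and modulations of $\varphi$ span a dense subspace of $L^2$.

\subsection{A pseudo-conformal law for the Jost function}

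\begin{proposition}\label{prop:pc}
If $U$ is an $L^2$ solution of \eqref{NLS} without eigenvalues, then $\frac1T\int_0^T\|U(t)\|_*\dd t\to0$ as $T\to\infty$.
\end{proposition}

\begin{proof}
Let $M>0$ be the mass. Set $\mu_0=(16C_1)^2M$ and, for $1\le t\le T$,
\[
w(t)=\e^{-ix^2/(4t)}U(t),\qquad\mu(t)=\mu_0T/t,\qquad\epsilon(t)=C_1\Big(\frac M{\mu(t)}\Big)^{1/2}=\frac1{16}\Big(\frac tT\Big)^{1/2}.
\]
Let $f,H,N,\Delta,\Delta^\sharp$ be the quantities of Lemma \ref{lem:exp} for $q=w(t)$ and $\mu=\mu(t)$. By \eqref{exp},
\begin{equation}\label{HN}
H+N\le2(\Delta+2N).
\end{equation}

\emph{Step 1: monotonicity.} Assume for the moment that $U$ is any Schwartz solution of mass $M$. Then
\[
\partial_tw=X(w)-\frac1t(x\partial_x+1)w+\frac1{2t}w .
\]
The first term does not change $F(k;w)$. By \eqref{sym}, the second one contributes $\frac kt\partial_kF$ to $\partial_tF(k;w)$, and this is cancelled by the motion of $k=i\mu(t)/2$. Only the third term remains. Since $t\mu'=-\mu$, we obtain $t\Delta'=\Delta^\sharp$. By \eqref{exp} and \eqref{HN},
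\[
t\Delta'\le-N+2\epsilon(\Delta+2N)\le-\tfrac34N+2\epsilon\Delta .
\]
The integrating factor $\vartheta(t)=\exp(-\int_1^t2\epsilon(s)\dd s/s)$ lies in $[\e^{-1/4},1]$. Hence
\begin{equation}\label{mono}
\vartheta(t)\Delta(t)+\frac12\int_1^tN(s)\frac{\dd s}s\le\Delta(1),\qquad1\le t\le T .
\end{equation}
All the terms are continuous for the $L^2$ topology, so that \eqref{mono} holds for every $L^2$ solution of mass $M$.

\emph{Step 2: the boundary terms.} As $T\to\infty$, we have $\Delta(1)\to0$ by Lemma \ref{lem:exp}, because $w(1)$ is fixed and $\mu(1)\to\infty$. The function $U(T)$ has no eigenvalue. Proposition \ref{prop:path} with $B=1/(4T)$, extended to $L^2$ by density, shows that $\eta_1(w(T))\to0$. By \eqref{low},
\[
\Delta(T)\ge M-M\Big(1-\frac{2\eta_1(w(T))}{\mu_0}\Big)^{-2}\longrightarrow0 .
\]

\emph{Step 3: conclusion.} By \eqref{mono}, we have $\int_1^TN\dd t/t\to0$ and $\sup_{[1,T]}\Delta\le o(1)$. Together with \eqref{HN}, this gives $\frac1T\int_1^T(H+N)\dd t\to0$. Since $|U|=|w|\le|\bar w-f|+|f|$, we have
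\[
\|U(t)\|_*\le C\big(H^{1/2}+\mu(t)^{1/2}N^{1/4}\big).
\]
The average of $\mu(t)^{2/3}$ over $[1,T]$ is bounded, and H\"older's inequality completes the proof.
\end{proof}

\subsection{A uniform estimate}
We first relate $\|\cdot\|_*$ to the $L^4$ norm.

\begin{lemma}\label{lem:L4}
Given $M,\eps>0$, there is $\eps'>0$ such that every solution of \eqref{NLS} with mass at most $M$ and $\|U(0)\|_*\le\eps'$ satisfies $\|U\|_{L^4((0,1)\times\R)}\le\eps$.
\end{lemma}

\begin{proof}
By the dispersive estimate and Young's inequality in time, the norms in $L^4((0,T)\times\R)$, $T\le1$, satisfy $\|U\|\le\|\e^{it\partial_x^2}U(0)\|+C\|U\|^3$. By a continuity argument, it suffices to prove the lemma for the free evolution $v=\e^{it\partial_x^2}f$.

Let $0\le\chi\in\cS$ satisfy $\chi\ge1$ on $[0,1]$ and $\operatorname{supp}\hat\chi\subset[-1,1]$. For $K\ge1$, write $v=\sum_{j\in\mathbb Z}v_j$ by means of a nonnegative partition of unity $\phi(\xi/K-j)$ in frequency, with $\operatorname{supp}\phi\subset[-1,1]$. We expand $\iint\chi(t)|v|^4$ in the $v_j$. On the Fourier side, the four frequencies are $\xi$, $\xi+\alpha$, $\xi+\alpha+\beta$ and $\xi+\beta$, with $|\alpha\beta|\le1$.

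If two of the four indices differ by at least $4$, then $\max(|\alpha|,|\beta|)\ge K$, so that $\min(|\alpha|,|\beta|)\le1/K$. These terms contribute at most
\[
C\int_{|\alpha|\le1/K}\Big(\int|\hat f(\xi)\hat f(\xi+\alpha)|\dd\xi\Big)^2\dd\alpha\le\frac{CM^2}K .
\]
The other terms contribute at most
\[
C\sum_j\int\chi(t)\|v_j(t)\|_4^4\dd t\le CM\int\chi(t)\sup_j\|v_j(t)\|_\infty^2\dd t .
\]
For fixed $K$ and $t$, we have $|v_j(t,x)|=|(gf,h)|$ for some $g=g_{x_0,c}$, where $h\in L^2$ only depends on $(K,t)$ and $\|h\|_2^2\le CK$. By dominated convergence, the last integral tends to zero along any bounded sequence with $\|f_m\|_*\to0$. Since $K$ is arbitrary, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:disp}
Given $M,\eps>0$, there exist $\delta,L>0$ such that every solution of \eqref{NLS} with mass at most $M$ and $\eta_1(U(0))\le\delta$ satisfies
\[
\frac1L\int_0^L\|U(t)\|_4^4\dd t\le\eps .
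\]
\end{proposition}

\begin{proof}
We claim that, for every $\eps>0$, there exist $\delta$ and $L_0$ such that all these solutions satisfy $\frac1L\int_0^L\|U(t)\|_*\dd t\le\eps$ for $L\ge L_0$. This implies the proposition. Indeed,
\[
\int_0^L\|U\|_4^4\dd t\le C(M)+\int_0^L\|U\|_{L^4((t,t+1)\times\R)}^4\dd t .
\]
The last integrand is bounded. By the claim and Lemma \ref{lem:L4}, it is arbitrarily small outside an arbitrarily small proportion of $[0,L]$.

\emph{Step 1: choice of the initial time.} Suppose that the claim fails. Then there are solutions $U_m$ with $\eta_1(U_m(0))\to0$, and $L_m\to\infty$, such that $\int_0^{L_m}\|U_m\|_*>\eps L_m$. As in the rising sun lemma, let $t_m$ minimise $t\mapsto\int_0^t(\|U_m\|_*-\frac\eps2)$ on $[0,L_m]$. The minimum is nonpositive, the value at $L_m$ exceeds $\eps L_m/2$, and the slope is at most $\sqrt M$. Hence $L_m-t_m\to\infty$. After a translation in time by $t_m$, we have
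\begin{equation}\label{sun}
\liminf_{m\to\infty}\frac1T\int_0^T\|U_m(t)\|_*\dd t\ge\frac\eps2\qquad\text{for every }T>0 .
\end{equation}

\emph{Step 2: profiles.} We call two sequences of operators $g_{x_0,c}$ divergent if the distance between their parameters tends to infinity. Consider pairwise divergent sequences $g_m^\nu$ such that $g_m^\nu U_m(0)\rightharpoonup\phi^\nu$ and $\|\phi^\nu\|_2\ge\eps/4$. By asymptotic orthogonality, $\sum_\nu\|\phi^\nu\|_2^2\le M$. After finitely many extractions, we thus obtain a finite family which cannot be enlarged along any subsequence. Let $U^\nu$ solve \eqref{NLS} with datum $\phi^\nu$. By Lemma \ref{lem:F}(iv), it has no eigenvalue. We show that, for each $t$,
\begin{equation}\label{prof}
\limsup_{m\to\infty}\|U_m(t)\|_*\le\frac\eps4+\sum_\nu\|U^\nu(t)\|_* .
\end{equation}
Choose a subsequence and operators $g_m$ such that $|(g_mU_m(t),\varphi)|$ tends to the left-hand side. By Galilean invariance, $g_mU_m(t)$ is, up to a constant phase, the value at time $t$ of the solution with datum $g_m'U_m(0)$, for a suitable $g_m'$. We may assume that $g_m'U_m(0)\rightharpoonup\phi$. By weak continuity, the left-hand side of \eqref{prof} is at most $\|U(t)\|_*$, where $U(0)=\phi$. If $\|\phi\|_2<\eps/4$, this proves \eqref{prof}. Otherwise, by maximality, the parameters of $g_m'$ remain at bounded distance from those of some $g_m^\nu$ along a subsequence. Then $\phi=\e^{i\gamma}g\phi^\nu$ for some $\gamma$ and $g$, so that $\|U(t)\|_*=\|U^\nu(t)\|_*$. This proves \eqref{prof}.

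\emph{Step 3: conclusion.} By \eqref{sun}, \eqref{prof} and Fatou's lemma, $\frac\eps4\le\sum_\nu\frac1T\int_0^T\|U^\nu(t)\|_*\dd t$ for every $T$. This contradicts Proposition \ref{prop:pc}.
\end{proof}

\section{Reconstruction of the solitons}\label{S5}

The following result involves no time evolution. The eigenvalues may be multiple, and their real parts may be arbitrarily far apart.

\begin{proposition}\label{prop:rec}
Given $n\ge1$ and $M,\eta_*,\eps>0$, there is $\eps'>0$ with the following property. Let $q$ have mass at most $M$. Assume that the successive removal of $n$ eigenvalues $z^1,\dots,z^n$, with $\im z^j\ge\eta_*$, gives a function $\tilde q$ with $\|\tilde q\|_4\le\eps'$. Then $\bd(q;z^1,\dots,z^n)\le\eps$.
\end{proposition}

\begin{proof}
We argue by contradiction, and we pass to subsequences freely. We then have functions $q_m^j=q_m^{j-1}+b_m^j$, $1\le j\le n$, obtained by removing eigenvalues $z_m^j=\xi_m^j+i\eta_m^j$, such that
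\[
\|q_m^0\|_2^2\le M,\qquad\|q_m^n\|_4\to0,\qquad\bd(q_m^0;z_m^1,\dots,z_m^n)>\eps .
\]
We may assume that each $\eta_m^j$ converges, and that each difference $\xi_m^j-\xi_m^{j'}$ either converges or tends to $\pm\infty$. Convergence of the differences splits $\{1,\dots,n\}$ into classes. Fix a class $I$, let $\xi_m$ be one of the sequences $\xi_m^j$ with $j\in I$, and set $\zeta^j=\lim(z_m^j-\xi_m)$ for $j\in I$. By \eqref{Back}, the functions $\e^{2i\xi_m^jx}b_m^j$ and $\sigma_m^j$ are uniformly bounded and uniformly H\"older continuous, for all $j$.

\emph{Step 1: local limits.} Given a sequence of centres $x_m$, let $g_mf(x)=\e^{2i\xi_mx}f(x+x_m)$. We may assume that $g_mq_m^j\rightharpoonup\phi^j$, and we have $\phi^n=0$. If $j\notin I$, then $g_mb_m^j\rightharpoonup0$ by the Riemann--Lebesgue lemma, so that $\phi^j=\phi^{j-1}$. If $j\in I$, then $(g_mb_m^j,\sigma_m^j(\cdot+x_m))$ converges locally uniformly to a pair $(b^j,\sigma^j)$. The system \eqref{Back} is affine in $q$, so that we can pass to the limit in it. Thus $\phi^j=\phi^{j-1}+b^j$ is a Darboux transform of $\phi^{j-1}$, with parameter $\zeta^j$ and with some index $\iota^j$.

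By \eqref{index} and downward induction, each $\phi^j$ is either zero or a multi-soliton whose eigenvalues are among the $\zeta^{j'}$. Moreover, $S=\phi^0$ satisfies
\begin{equation}\label{S}
S=-\sum_{j\in I}b^j,\qquad F(k;S)=\prod_{j\in I}\Big(\frac{k-\zeta^j}{k-\overline{\zeta^j}}\Big)^{-\iota^j}.
\end{equation}

\emph{Step 2: finitely many centres.} We call $(x_m)$ active if $b^j\not\equiv0$ for some $j\in I$. In this case, one of $\phi^0,\dots,\phi^n$ is non-zero, and its mass is at least $4\eta_*$. Each $q_m^j$ has mass at most $M$. Hence there are at most $(n+1)M/(4\eta_*)$ active sequences whose mutual distances tend to infinity. We choose such a family $(x_m^\nu)$ which cannot be enlarged along any subsequence. We denote the corresponding objects of Step 1 by $g_m^\nu$, $S^\nu$ and $\iota^{j,\nu}$. By maximality,
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{m\to\infty}\ \sup\big\{|b_m^j(x)|:\ |x-x_m^\nu|\ge R\text{ for all }\nu\big\}=0,\qquad j\in I .
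\end{equation}

\emph{Step 3: the eigenvalues.} Let $j\in I$, let $R$ be large, and then let $m$ be large. By \eqref{tight} and the last relation in \eqref{Back}, $\sigma_m^j$ does not vanish outside the intervals $|x-x_m^\nu|<R$. Across each of these intervals, its sign changes by $2\iota^{j,\nu}$. Since $\sigma_m^j$ is positive near $-\infty$ and negative near $+\infty$, we obtain $\sum_\nu\iota^{j,\nu}=-1$. By \eqref{S},
\[
\prod_\nu F(k;S^\nu)=\prod_{j\in I}\frac{k-\zeta^j}{k-\overline{\zeta^j}} .
\]
Hence the functions $S_m^{I,\nu}=(g_m^\nu)^{-1}S^\nu$ have altogether the eigenvalues $\zeta^j+\xi_m=z_m^j+o(1)$, $j\in I$. We discard those which vanish identically.

\emph{Step 4: conclusion.} By \eqref{S}, \eqref{tight} and the decay of $S^\nu$ at infinity, $\sum_{j\in I}b_m^j+\sum_\nu S_m^{I,\nu}\to0$ uniformly on $\R$. This sequence is bounded in $L^2$, so that it tends to zero in $L^4$. Summing over all classes, we get
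\[
\Big\|q_m^0-\sum_{I,\nu}S_m^{I,\nu}\Big\|_4\le\|q_m^n\|_4+o(1)\to0 .
\]
Finally, consider two different terms of this sum. If their centres diverge, the product of one with the conjugate of the other tends to zero in $L^1\subset H^{-1}$. Otherwise they belong to different classes, and the product tends to zero in $H^{-1}$ by the Riemann--Lebesgue lemma. Thus $\bd(q_m^0;z_m^1,\dots,z_m^n)\to0$, which is a contradiction.
\end{proof}

\section{Proofs of the main results}\label{S6}

\begin{proof}[Proof of Theorem \ref{thm:res}]
We may assume that $M>0$. Under $(\mathrm A)$, we have $\sup_{t\ge s}\varrho(s,t)\to0$ as $s\to\infty$. By Theorem \ref{thm:adiab}, the limits $\lambda_j$ exist, and Fatou's lemma gives $4\sum_j\lambda_j\le M$.

\emph{Step 1: the branches.} Each positive value of the sequence $(\lambda_j)$ is taken finitely many times. For large $t$, the corresponding eigenvalues of $u(t)$ are separated from all the others. They are the roots of a monic polynomial whose coefficients are continuous in $t$, so that they can be numbered continuously \cite[Section II.5.2]{Kato}. This defines $z_j(t)$, and $\ell\im z_j\to\lambda_j$.

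We claim that, for every finite $n\le J$ and every $\eps>0$, there exist $\eps',t_*>0$ such that
\begin{equation}\label{slow}
|z_j(t')-z_j(t)|\le\frac\eps{\ell(t)}\qquad\text{if }j\le n,\quad t_*\le t\le t',\quad A(t')-A(t)\le\eps' .
\end{equation}
We may assume that $\lambda_n>\lambda_{n+1}$, and that $\eps$ is small compared with $\lambda_n-\lambda_{n+1}$. Set $q_{t'}=\ell(t)u(t',\ell(t)\cdot)$, so that $q_t=W(t)$ and $\partial_{t'}q_{t'}=\ell(t)^{-2}X(q_{t'})-\da(t')q_{t'}$. By isospectrality and Lemma \ref{lem:F}(i),
\[
|F(k;q_{t'})-F(k;q_t)|\le\Big(\frac M{\im k}\Big)^{1/2}\big(A(t')-A(t)\big),
\]
first for Schwartz data and then by density. Consider the union of the discs of radius $\eps/(2n)$ centred at $\ell(t)z_j(t)$, $j\le n$. By \eqref{low}, if $\eps'$ is small and $t_*$ is large, $F(\cdot;q_{t'})$ does not vanish on its boundary. By continuity, $\ell(t)z_j(t')$ remains in one component of this union, whose diameter is at most $\eps$. This proves \eqref{slow}.

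If $A$ is bounded, \eqref{slow} shows that $z_j(t)$ satisfies the Cauchy criterion. Otherwise, we fix $\eps$ and we choose times $t_i$ with $A(t_i)=A(t_*)+i\eps'$. The oscillation of $z_j$ on $[t_i,t_{i+1}]$ is at most $2\eps\e^{-2i\eps'}$, which is summable in $i$. In both cases $z_j(t)$ converges, and part (i) is proved.

\emph{Step 2: one window.} Fix a finite $n\le J$ and $\eps>0$, and set $\Lambda_n=\sum_{j>n}\lambda_j$. We shall prove that the set
\[
E_{n,\eps}=\Big\{t:\ \bd\big(W(t);\ell(t)z_1(t),\dots,\ell(t)z_n(t)\big)>8M^{1/4}\Lambda_n^{1/2}+\eps\Big\}
\]
has density zero. Let $\kappa>0$. Let $\eps'$ be given by Proposition \ref{prop:rec} for $n$, $M$, $\lambda_n/2$ and $\eps/8$; if $n=0$, take $\eps'=\eps/8$. Let $\delta$ and $L$ be given by Proposition \ref{prop:disp} for $M$ and $\kappa(\eps')^4$. Choose a finite $n'$ with $n\le n'\le J$ and $\lambda_{n'+1}<\delta$, such that $\lambda_{n'+1}<\lambda_{n'}$ if $n'\ge1$.

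Let $t_0$ be large and $\ell_0=\ell(t_0)$. We consider the window $t=t_0+\ell_0^2s$, $0\le s\le L$, and we write $o(1)$ for quantities which tend to zero as $t_0\to\infty$, uniformly on this window. Since $(\ell^2)'\to0$, we have $\ell(t)/\ell_0=1+o(1)$. By \eqref{slow}, it follows that $\ell_0z_j(t)=\ell_0z_j(t_0)+o(1)$ for $j\le n$.

The function $V(s)=\ell_0u(t,\ell_0\cdot)$ solves \eqref{Main} with the damping $\ell_0^2\da(t)\le\ell(t)\ell'(t)=o(1)$. Let $U$ solve \eqref{NLS} with $U(0)=V(0)=W(t_0)$. By \eqref{stab}, we have $\|V(s)-U(s)\|_4=o(1)$ outside a set of values of $s$ of measure at most $\kappa L$.

We remove from $U$ the eigenvalues $\ell_0z_j(t_0)$ with $n<j\le n'$, and we call the result $U^\flat$. We then remove those with $j\le n$, and we call the result $\widetilde U$. By Lemma \ref{lem:Dar}, both are solutions of \eqref{NLS} with mass at most $M$. Each removal changes the function by at most $2\eta$ in $L^\infty$, so that $\|U-U^\flat\|_\infty\le2\Lambda_n+o(1)$. Since $\|U-U^\flat\|_2\le2M^{1/2}$, we get
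\[
\|U(s)-U^\flat(s)\|_4\le2M^{1/4}\Lambda_n^{1/2}+o(1).
\]
Moreover, $\eta_1(\widetilde U(0))=\eta_{n'+1}(W(t_0))\le\delta$. By Proposition \ref{prop:disp}, $\|\widetilde U(s)\|_4\le\eps'$ outside a set of measure at most $\kappa L$. For such $s$, Proposition \ref{prop:rec} gives
\[
\bd\big(U^\flat(s);\ell_0z_1(t_0),\dots,\ell_0z_n(t_0)\big)\le\eps/8 .
\]
The function $\bd$ is $1$-Lipschitz in $q\in L^4$ and in each $z_j$. Hence, outside a set of values of $s$ of measure at most $2\kappa L$,
\[
\bd\big(V(s);\ell_0z_1(t),\dots,\ell_0z_n(t)\big)\le2M^{1/4}\Lambda_n^{1/2}+\eps/8+o(1).
\]
Finally, $W(t)=\lambda V(s,\lambda\cdot)$ with $\lambda=\ell(t)/\ell_0\in[1,2]$. Such a dilation preserves the class of multi-solitons, and it multiplies each of the three terms in $\bd$ by at most $\lambda^{3/2}\le4$. Therefore
\[
\big|E_{n,\eps}\cap[t_0,t_0+L\ell_0^2]\big|\le2\kappa L\ell_0^2\qquad\text{for all large }t_0 .
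\]

\emph{Step 3: conclusion.} We cover a half-line by consecutive windows. Their lengths are $o(t)$, so that the upper density of $E_{n,\eps}$ is at most $2\kappa$. Since $\kappa$ is arbitrary, $E_{n,\eps}$ has density zero.

Let $n_i=\min(i,J)$ and $E_i=E_{n_i,1/i}$. Choose increasing times $T_i\to\infty$ such that $z_1,\dots,z_{n_i}$ are defined on $[T_i,\infty)$ and $|(E_1\cup\dots\cup E_i)\cap[0,T]|\le T/i$ for $T\ge T_i$. On $[T_i,T_{i+1})$, we set $n(t)=n_i$, and we define $\cT$ as the complement of $E_i$. Then $\cT$ has density one. Since $\Lambda_{n_i}\to0$, part (ii) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have already checked $(\mathrm A)$.

(i) By Theorem \ref{thm:adiab}, $\eta_j(W(s))\to\lambda_j$ uniformly in $j$ and on bounded sets of data. For fixed $s$, the map $u_0\mapsto(\eta_j(W(s)))_j$ is continuous for the supremum norm, by Lemma \ref{lem:F}(iii) and the bound $\eta_j\le M/(4j)$. This proves the continuity. If $\theta=1$, then
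\[
\lim_{t\to\infty}\varrho(0,t)=2a+\frac{2a(1-2a)}{1-4a}\le\frac{4a}{1-4a},
\]
and Theorem \ref{thm:adiab} gives the estimate.

(ii) The set is open by (i). To see that it is non-empty, we take $s$ large, and we choose $u_0$ such that $W(s)$ is a multi-soliton with the eigenvalues $i\lambda_1^*,\dots,i\lambda_n^*$. Theorem \ref{thm:adiab} shows that $u_0$ belongs to the set.

(iii) Let $q$ have an eigenvalue with imaginary part $\eta$. The associated function $\sigma$ goes from $2\eta$ to $-2\eta$. Hence there is an interval $I$ on which $|\sigma|\le\eta$ and along which $\sigma$ decreases by $2\eta$. On $I$, \eqref{Back} gives $\sigma'\ge3\eta^2-4\eta|q|$, so that $\int_I|q|\ge\frac12+\frac34\eta|I|$. It follows that the $L^2$ norm of $q$ on some unit interval is at least $\min(\frac12,\frac34\eta)$. We apply this to $q=W(t)$. If $J\ge1$, then for all large $t$ the function $\e^{A(t)}u(t)$ keeps a fixed amount of mass on an interval of length $\ell(t)=o(t)$. On the other hand, if $u$ scatters in $L^2$, the mass of $\e^{A(t)}u(t)$ on intervals of length $o(t)$ tends to zero \cite[Proposition 7.2]{HM}. Hence $u$ does not scatter.
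\end{proof}

\end{document}
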